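\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\RS}{\operatorname{RS}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Nonexpansion]{Nonexpansion of randomly punctured Reed--Solomon codes over $\F_{p^k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many random evaluation points a Reed--Solomon code of fixed degree needs for its graph to be an unbalanced expander. Over a field with $q=p^k$ elements, $k$ large, we show that on the order of $k\log q$ points are necessary, and that this many suffice for the expansion of progressions of rank at most $k+1$. This disproves the conjecture of Lund and Potukuchi that $O(\log q)$ points are enough: it fails along every sequence of fields with $k\to\infty$. In fixed characteristic it fails for every choice of evaluation points.
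\end{abstract}

\maketitle

\section{Introduction}

Let $\cP_d$ be the space of polynomials of degree at most $d\ge 1$ over a finite field $\F_q$. A set $S\subseteq \F_q$ of $m>d$ points determines the Reed--Solomon code
$$\RS_d(S)=\{(f(s))_{s\in S} : f\in \cP_d\},$$
of rate $(d+1)/m$. It also determines a bipartite graph on $\cP_d\sqcup (S\times\F_q)$, in which $f$ is joined to the $m$ vertices $(s,f(s))$. A set $B\subseteq\cP_d$ has
$$\sum_{s\in S}|B(s)|\ \le\ m|B| \quad\text{neighbors, where}\quad B(s)=\{f(s):f\in B\}.$$
We say that $B$ \emph{expands} if it has at least $m|B|/2$ neighbors, and that $\RS_d(S)$ is an \emph{$\ell$-expander} if every set of size $\ell$ expands. A closely related notion is that of being \emph{$(\ell,L)$ list recoverable} (with zero error): this means that $|B|\le L$ whenever $|B(s)|\le \ell$ for all $s\in S$.

No set with more than $2q$ elements can expand, so the best one can ask for is expansion of sets of size proportional to $q$. If the $q^{d+1}$ codewords are replaced by independent random words, a union bound shows that this is achieved with $m=O(\log q)$. Variants of Reed--Solomon codes give good explicit unbalanced expanders \cite{GUV}. For the Reed--Solomon codes themselves, Lund and Potukuchi \cite{LP} record the following question, which they attribute to Guruswami and which also appears in \cite{CZ}.

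\begin{question}\label{Question}
Fix $d$. What is the least $m$ such that, for a uniformly random set $S$ of $m$ points, $\RS_d(S)$ is an $\Omega(q)$-expander with high probability?
\end{question}

They show that $m=O(\sqrt q\log q)$ suffices, and they give a lower bound of order $\log q$ for prime $q$. They conjecture that the lower bound is the truth, and single this out as the main open problem of their paper.

\begin{conjecture}[{\cite[Conjecture 4.3]{LP}}]\label{Conj}
Fix $d$. The Reed--Solomon code of degree $d$ on $\F_q$ can be randomly punctured to rate $\Omega_d(1/\log q)$, that is, to $m=O_d(\log q)$ points, so that with high probability it is an $\Omega(q)$-expander.
\end{conjecture}

In \cite{LP} the conjecture is phrased in terms of list recovery, with $\ell=\Omega(q)$ and $L$ a constant multiple of $\ell$. We treat both forms.

Much is now known about list recovery of random Reed--Solomon codes and random linear codes when $\ell$ is bounded \cite{LMS,BCDZ1}. Closer to Conjecture \ref{Conj}, Hair and Sahai \cite{HS} prove that random linear codes of fixed dimension and length $m$, over sufficiently large prime fields, have nearly optimal output lists for all $\ell\le 2^{\delta m/\log m}$. None of these results decides the case $\ell=\Omega(q)$.

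\medskip
\emph{Overview:}
\begin{enumerate}
\item We prove that the answer to Question \ref{Question} over $\F_{p^k}$ is at least of order $k\log q$, for all primes $p$ and all large $k$ (Theorem \ref{Main}). For $q=2^k$ this is $\log^2q$. Conjecture \ref{Conj} is therefore false (Corollary \ref{False}).
\smallskip
\item We show that in fixed characteristic no choice of $O(\log q)$ evaluation points, random or not, gives an $\Omega(q)$-expander (Proposition \ref{Every}).
\smallskip
\item The sets that fail to expand are built from progressions of rank at most $k+1$. We prove that for such progressions our bound has the right order, including its dependence on the size of the set (Proposition \ref{Upper}).
\end{enumerate}

\medskip
Conjecture \ref{Conj} is stated in \cite{LP} with no restriction on the field. We do not decide its restriction to prime fields, or to fields of bounded degree over the prime field. We also do not determine the exact answer to Question \ref{Question}, since Proposition \ref{Upper} concerns progressions only.

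\subsubsection*{Notation}
Throughout, $q=p^k$ with $p$ prime, and logarithms are natural. The words linear, subspace and dimension refer to $\F_p$. Put $V=\cP_1$, which has dimension $2k$ and is contained in every $\cP_d$. For $s\in\F_q$ let $\ev_s:V\to\F_q$ be evaluation at $s$, and let $V_s$ be its kernel. Then
\begin{equation}\label{spread}
|V_s|=q,\qquad V=V_s\oplus V_{s'}\quad\text{for } s\ne s'.
\end{equation}
We write $\E_s$ for the average over $s\in\F_q$. A \emph{progression of rank at most $r$} is a set of the form
$$\{f_0+x_1f_1+\dots+x_rf_r : x_i\in\mathbb{Z},\ 0\le x_i<a_i\},\qquad 1\le a_i\le p.$$
A subspace of dimension $r$ is an example.

\begin{definition}
A nonempty set $B\subseteq V$ is \emph{$K$-compressed on $S$} if $|B(s)|\le |B|/K$ for every $s\in S$.
\end{definition}

\subsection{A lower bound for random evaluation sets}
Our main result is proved in Section \ref{Proof}.

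\begin{theorem}\label{Main}
For every integer $K\ge2$ there are constants $c>0$ and $k_0$ with the following property. Let $p$ be any prime, let $k\ge k_0$, and suppose that
$$q^{-c}\le\gamma\le \frac12,\qquad 1\le m\le \frac{c\,k\log q}{\log(1/\gamma)}.$$
Let $S\subseteq\F_q$ be a uniformly random set of $m$ points. Then, with probability at least $1-q^{-c}$, there is a progression $B\subseteq V$ of rank at most $k+1$, with $|B|\le\gamma q$, which is $K$-compressed on $S$.
\end{theorem}

\subsubsection{Applications}
In Section \ref{Apps} we pass from one compressed set to compressed sets of a prescribed size, and deduce the following.

\begin{corollary}\label{False}
Fix integers $d\ge1$ and $K\ge2$. Let $q=p^k$ run through prime powers with $k\to\infty$, and let $S\subseteq \F_q$ be a uniformly random set of $m>d$ points. In each of the cases below, with probability tending to one, $\RS_d(S)$ is neither an $\ell$-expander nor $(\ell,K\ell)$ list recoverable, for any integer $\ell$ in the given range.
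\begin{enumerate}
\item $m=o(k\log q)$ and $\gamma q\le \ell\le q$, where $\gamma>0$ is fixed.
\item $p$ is fixed, $m\le A\log q$ for a fixed $A$, and $q^{1-\epsilon}\le\ell\le q$, where $\epsilon>0$ is a suitable constant depending on $p$, $A$ and $K$.
\end{enumerate}
In particular, Conjecture \ref{Conj} is false for every $d\ge 1$.
\end{corollary}

By (2), in fixed characteristic the conjecture stays false if $\Omega(q)$ is weakened to $q^{1-o(1)}$.

\subsection{Arbitrary evaluation sets in fixed characteristic}
A smaller bound, which still exceeds any multiple of $\log q$, holds with no randomness.

\begin{proposition}\label{Every}
Fix a prime $p$, an integer $K\ge2$, and $\gamma>0$. There is $c>0$ such that, for all large $k$ and every $S\subseteq\F_q$ with $|S|\le ck\log k$, some subspace $B\subseteq V$ with $|B|\le\gamma q$ is $K$-compressed on $S$.
\end{proposition}

\subsection{A matching upper bound for progressions}

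\begin{proposition}\label{Upper}
Let $0<\gamma\le(32d)^{-2}$, and let $S\subseteq\F_q$ be a uniformly random set of $m$ points, where
$$\frac{8(d+3)(k+2)\log q}{\log(1/\gamma)}\le m\le q.$$
Then, with probability at least $1-1/q$, every progression $B\subseteq\cP_d$ of rank at most $k+1$ with $|B|\le\gamma q$ expands.
\end{proposition}

Combine this with Theorem \ref{Main} for $K=3$. For fixed $d$, large $k$, and $q^{-c}\le\gamma\le(32d)^{-2}$, the number of random points needed to make all these progressions expand has exact order $k\log q/\log(1/\gamma)$.

\subsection{Remarks on the method}
Subfields and subspaces are a familiar source of large lists in small characteristic. They are used in \cite{GR,BKR} for Reed--Solomon codes of growing degree, and in \cite{GLMRSW} for random linear codes near capacity. The lower bound in \cite{LP} uses progressions. What matters here is the \emph{number} of subspaces of $V$, which is $q^{\Theta(k)}$. Green \cite{Green} used the abundance of subspaces in a similar way, together with a second moment argument, to find large cliques in random Cayley graphs on $\F_2^n$.

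For subspaces $B$, our problem asks how well the spaces $V_s$, $s\in S$, perform as a subspace design in the sense of \cite{GK}. Over an algebraically closed field, the dimension of the Grassmannian gives limits on designs that are quadratic in $k$ \cite{FS,BCDZ2}. That argument does not produce subspaces defined over $\F_p$. Over an arbitrary field, Fancsali and Sziklai \cite{FS} obtain a bound given by a harmonic sum, by building a subspace one vector at a time. The proof of Proposition \ref{Every} is an adaptation of their argument. To reach the quadratic bound over $\F_p$ for random $S$, we prove a tail estimate with exceptional probability $q^{-\Omega(k)}$ (Proposition \ref{Tail}). All the proofs are self-contained.

\section{Progressions that collapse along many subspaces}\label{Model}

We first construct a model for $B$ in an auxiliary vector space $H$. It will later be placed in $V$ by a linear map.

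\begin{lemma}\label{Template}
For every integer $K\ge2$ there are integers $J,C\ge1$ such that the following holds when $k$ is large in terms of $K$. For every prime $p$ and every $\gamma$ with $q^{-1/2}\le\gamma\le1/2$, there exist
\begin{itemize}
\item a vector space $H$ of dimension at most $k+1$,
\item a progression $P\subseteq H$ of rank at most $k+1$, with $|P|\le\gamma q$,
\item an integer $1\le j\le J$ and a set $\cG$ of $j$-dimensional subspaces of $H$,
\end{itemize}
with these properties:
\begin{enumerate}
\item[(a)] For each $U\in\cG$, the image of $P$ in $H/U$ has at most $|P|/K$ elements.
\item[(b)] $|\cG|\ge\gamma^Jq^j/C$.
\item[(c)] If $\phi:H\to\F_q$ is a uniformly random linear map, then the number of $U\in\cG$ contained in $\ker\phi$ has second moment at most $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Small characteristic: $p<4K^2$.} Let $j$ and $u$ be the least integers with $p^j\ge K$ and $p^u\ge1/\gamma$. Take $P=H=\F_p^{k-u}$, and let $\cG$ consist of all subspaces of dimension $j$. Then (a) is clear. Since $p^u\le p/\gamma$, and $k-u\ge j$ for large $k$, we have
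$$|\cG|\ge p^{j(k-u-j)}\ge \gamma^jq^jp^{-j-j^2}.$$
For $j\le e\le 2j$, there are at most $q^ep^{4j^2}$ pairs $(U,U')$ with $\dim(U+U')=e$. Each such pair lies in $\ker\phi$ with probability $q^{-e}$. So the second moment in (c) is at most $(j+1)p^{4j^2}$. As $p$ and $j$ are bounded in terms of $K$, this proves (b) and (c).

\smallskip
\emph{Large characteristic: $p\ge4K^2$.} Write $\gamma q=p^e\lambda_0$, where $e$ is an integer and $4K^2\le\lambda_0<4K^2p$. For large $k$ we have $0\le e\le k-1$. Put
$$\lambda=\min(\lambda_0,p),\qquad b=\Big\lfloor\frac{\sqrt\lambda}{2K}\Big\rfloor\ge1,\qquad a=2Kb\le\sqrt\lambda .$$
Take $H=\F_p^e\times\F_p^2$ and $P=\F_p^e\times\{0,\dots,a-1\}^2$, so that $|P|=p^ea^2\le\gamma q$. Let $j=1$, and let $\cG$ be the set of lines spanned by the vectors
$$g=(z,x,y),\qquad z\in\F_p^e,\quad 1\le x,y\le b,\quad \gcd(x,y)=1.$$
These lines are distinct. Indeed $b^2<p$, so $xy'\equiv x'y \pmod p$ implies $xy'=x'y$, and hence $(x,y)=(x',y')$. There are at least $b^2(1-\sum_{n\ge2}n^{-2})\ge b^2/3$ coprime pairs. Also $b^2\ge\lambda/(16K^2)$ and $\lambda\ge\lambda_0/(4K^2)$. Therefore
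$$\frac{\gamma q}{192K^4}\le|\cG|\le q,$$
which gives (b). Two distinct lines span a plane, so the second moment in (c) is at most $|\cG|/q+|\cG|^2/q^2\le2$.

For (a), let $U$ be spanned by $g=(z,x,y)$. In each class of $P$ modulo $U$, choose a point $(h_0,h_1,h_2)$ for which $h_1\in\{0,\dots,a-1\}$ is largest. Then $h_1\ge a-b$ or $h_2\ge a-b$, since otherwise adding $g$ would give a point of $P$ in the same class with larger $h_1$. At most a fraction $2b/a=1/K$ of the points of $P$ have this property.
\end{proof}

\section{Random evaluation sets: Proof of Theorem \ref{Main}}\label{Proof}

Fix $K$, and take $J,C,H,P,j,\cG$ from Lemma \ref{Template}. Put
$$\delta=\frac1{8J},\qquad \eta=\frac1{192J^4}.$$
In this section $k$ is large in terms of $K$, and hence so is $q\ge2^k$. All implied constants depend only on $K$.

For a linear map $T:H\to V$ and $s\in\F_q$, define
$$n_T(s)=\#\{U\in\cG : T|_U \text{ is injective and } T(U)\subseteq V_s\}.$$
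If $n_T(s)>0$, then $\ev_s\circ T$ factors through $H/U$ for some $U\in\cG$. By Lemma \ref{Template}(a),
\begin{equation}\label{goal}
T \text{ injective and } n_T>0 \text{ on } S\quad\Longrightarrow\quad T(P) \text{ is $K$-compressed on } S.
\end{equation}
The set $T(P)$ is a progression of the required rank and size, so it is enough to find such a map $T$.

Let $\kappa=\prod_{i=0}^{j-1}(1-p^i/q)$ be the proportion of $j$-tuples in $V_s$ that are linearly independent. Note that $1-\kappa\le(p^j-1)/q\le 1/2$. For uniformly random $T$ and any fixed $s$, the map $\ev_s\circ T$ is uniformly random, and so
\begin{equation}\label{moments}
\nu:=\E_T\,n_T(s)=\kappa|\cG|q^{-j}\ge\frac{\gamma^J}{2C},\qquad \nu^2\le\E_T\,n_T(s)^2\le C.
\end{equation}

\subsection{Key steps}
In Step I we show that a random $n_T$ is almost uncorrelated with any given bounded function, except with probability $q^{-\eta k}$. In Step II we use this to choose about $q^{\eta k}$ maps whose functions $n_T$ are almost uncorrelated in pairs. In Step III we show that one of these functions is very likely to be positive on all of $S$.

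\subsection{Step I: A tail estimate}

\begin{proposition}\label{Tail}
Let $w:\F_q\to[-1,1]$ be any function, and let $T:H\to V$ be a uniformly random linear map. Put
$$Z=\E_s\big[w(s)(n_T(s)-\nu)\big].$$
Then $|Z|\le q^{-\delta}$ with probability at least $1-q^{-\eta k}$.
\end{proposition}

\begin{proof}
Define $F:V^j\to\mathbb{R}$ as follows. If the entries of $v$ are linearly independent and all lie in some $V_s$, put $F(v)=q^{j-1}w(s)$. By \eqref{spread} there is at most one such $s$. Otherwise put $F(v)=0$. The mean of $|F|$ on $V^j$ is at most $1$, and the mean of $F$ is $\kappa\,\E_sw(s)$. Let $W=F-\kappa\,\E_sw(s)$.

For $U\in\cG$, write $T[U]\in V^j$ for the image of an ordered basis of $U$. The value $W(T[U])$ does not depend on the basis, and
$$Z=q^{-j}\sum_{U\in\cG}W(T[U]).$$

The normalized Fourier coefficients of $W$ satisfy
\begin{equation}\label{fourier}
|\widehat W(\chi)|\le p^j/q\quad\text{for every character $\chi$ of } V^j.
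\end{equation}
Indeed, the coefficient is zero for the trivial character. For any other $\chi$,
$$\widehat W(\chi)=\E_s\Big[w(s)\,q^{-j}\sum_{v\in V_s^j\ \text{independent}}\overline{\chi(v)}\Big].$$
Including the dependent tuples in the sum changes this by at most $1-\kappa\le(p^j-1)/q$. The completed sum vanishes unless $\chi$ is trivial on $V_s^j$. By \eqref{spread} that happens for at most one $s$, which contributes at most $1/q$. This proves \eqref{fourier}.

Choose an even integer $t$ with $k/(24J^3)\le t\le k/(12J^3)$. Then
$$\E_TZ^t=q^{-jt}\sum_{U_1,\dots,U_t\in\cG}\Lambda(U_1,\dots,U_t),\qquad \Lambda=\E_T\prod_{a=1}^tW(T[U_a]).$$
For a tuple $(U_1,\dots,U_t)$, let $H_a=U_1+\dots+U_a$, with $H_0=0$, and put
$$i_a=\dim(U_a\cap H_{a-1}),\qquad r=\sum_a i_a,\qquad u=\#\{a:i_a>0\}\ge r/j.$$
We bound $\Lambda$ in two ways.

\smallskip
\emph{First bound.} Since $\dim H_t=jt-r$, the point $(T[U_1],\dots,T[U_t])$ is uniformly distributed on a subgroup of $V^{jt}$ of index $|V|^r=q^{2r}$. Expand each factor of $\Lambda$ in characters. Only the $q^{2r}$ characters of $V^{jt}$ that are trivial on this subgroup contribute. By \eqref{fourier},
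\begin{equation}\label{first}
|\Lambda|\le p^{jt}q^{2r-t}.
\end{equation}

\emph{Second bound.} Condition on $T|_{H_{a-1}}$. If $i_a=0$, then $T[U_a]$ is uniform on $V^j$, so the conditional mean of $|W(T[U_a])|$ is at most $2$. If $i_a>0$, take a basis of $U_a$ whose first $i_a$ vectors lie in $H_{a-1}$. The images of the other $j-i_a$ vectors are independent and uniform in $V$. For $F(T[U_a])$ to be nonzero, the image of the first vector must be a nonzero element of some $V_s$. This determines $s$, and the $j-i_a$ random images must all lie in $V_s$. The conditional mean of $|W(T[U_a])|$ is thus at most
$$1+q^{j-1}q^{-(j-i_a)}\le2q^{i_a-1}.$$
Applying these estimates for $a=t,t-1,\dots,1$ gives
\begin{equation}\label{second}
|\Lambda|\le2^tq^{r-u}.
\end{equation}

Use \eqref{first} when $r\le t/2$, and \eqref{second} when $r>t/2$. In both cases
$$q^{-r}|\Lambda|\le p^{jt}q^{-t/(2j)}.$$

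It remains to count tuples. The space $U_a$ is spanned by $i_a$ vectors of $H_{a-1}$ and $j-i_a$ vectors of $H$. Since $|H_{a-1}|\le p^{jt}$ and $|H|\le pq$, there are at most $p^{j^2t}q^{j-i_a}$ choices for it. So at most $p^{j^2t^2}q^{jt-r}$ tuples have a given sequence $(i_1,\dots,i_t)$, and there are at most $(j+1)^t\le p^{jt}$ sequences. Altogether
$$\E_TZ^t\le\big(p^{j^2t+2j}q^{-1/(2j)}\big)^t\le\big(p^{3J^2t}q^{-1/(2J)}\big)^t\le q^{-t/(4J)}=q^{-2\delta t}.$$
By Markov's inequality, $|Z|>q^{-\delta}$ has probability at most $q^{-\delta t}\le q^{-\eta k}$.
\end{proof}

\subsection{Step II: A large family of almost uncorrelated maps}
Call a linear map $T:H\to V$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $T$ is injective;
\item[(ii)] $n_T(s)\le q^{\delta/2}$ for all $s\in\F_q$;
\item[(iii)] $\E_s\,n_T(s)^2\le4C$;
\item[(iv)] $|\E_s\,n_T(s)-\nu|\le q^{-\delta}$.
\end{enumerate}

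\begin{lemma}\label{Family}
There are admissible maps $T_1,\dots,T_M$, with $M\ge q^{\eta k}/2$, such that
\begin{equation}\label{pairs}
\E_s\big[n_{T_a}(s)\,n_{T_b}(s)\big]\le\nu^2+2q^{-\delta/2}\quad\text{for all } a\ne b.
\end{equation}
\end{lemma}

\begin{proof}
We first show that a uniformly random $T$ is admissible with probability at least $1/2$. Condition (i) fails with probability at most $|H|/q^2\le p/q$. Condition (iii) fails with probability at most $1/4$, by \eqref{moments} and Markov's inequality. Condition (iv) fails with probability at most $q^{-\eta k}$, by Proposition \ref{Tail} with $w=1$.

For (ii), let $e=\lceil2\sqrt k\,\rceil+1$. The space $H$ has at most $4p^{e(k+1-e)}$ subspaces of dimension $e$. Each lies in the kernel of $\ev_s\circ T$ with probability $q^{-e}$. So this kernel has dimension at least $e$ with probability at most $4p^{-e(e-1)}\le4q^{-4}$. With probability at least $1-4q^{-3}$, we therefore have $n_T(s)\le p^{je}$ for all $s$. For large $k$ we have $p^{je}\le q^{\delta/2}$, and the four failure probabilities add up to less than $1/2$.

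Now suppose that fewer than $q^{\eta k}/2$ admissible maps satisfying \eqref{pairs} have been chosen. For each chosen map $T_a$, apply Proposition \ref{Tail} with $w=q^{-\delta/2}n_{T_a}$, as (ii) allows. With probability at least $1-q^{-\eta k}$, a random $T$ satisfies
$$\E_s\big[n_{T_a}(s)\,n_T(s)\big]\le\nu\,\E_s\,n_{T_a}(s)+q^{-\delta/2}\le\nu^2+2q^{-\delta/2}.$$
The last step uses (iv) and $\nu\le\sqrt C\le q^{\delta/2}$. With positive probability, $T$ is admissible and satisfies all of these inequalities. The family can then be enlarged.
\end{proof}

\subsection{Step III: The second moment}
Since $\gamma\le1/2$, by \eqref{moments} there is a constant $D\ge1$, depending only on $K$, such that
$$16C/\nu^2\le\gamma^{-D}.$$
Take $c=\min\{\delta/(8D),\ \eta/(2D)\}$, and let $\gamma$ and $m$ be as in Theorem \ref{Main}. As $c<1/2$, this range of $\gamma$ is covered by Lemma \ref{Template}. We have
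\begin{equation}\label{sizes}
\nu^2\ge\gamma^D\ge q^{-\delta/8},\qquad \gamma^{-Dm}\le q^{\eta k/2},\qquad m=O(\log^2q).
\end{equation}

Let $s_1,\dots,s_m$ be independent uniform points of $\F_q$, and put
$$X=\sum_{a=1}^M\ \prod_{i=1}^m n_{T_a}(s_i).$$
By independence, conditions (iii) and (iv), and \eqref{pairs},
$$\E X\ge M(\nu-q^{-\delta})^m,\qquad \E X^2\le M(4C)^m+M^2(\nu^2+2q^{-\delta/2})^m.$$
By \eqref{sizes} we have $\nu-q^{-\delta}\ge\nu/2$, and hence
\begin{align*}
\frac{\E X^2}{(\E X)^2}
&\le\frac1M\Big(\frac{16C}{\nu^2}\Big)^m+\Big(\frac{\nu^2+2q^{-\delta/2}}{(\nu-q^{-\delta})^2}\Big)^m\\
&\le 2q^{-\eta k/2}+\big(1+O(q^{-3\delta/8})\big)^m=1+O(q^{-\delta/4}).
\end{align*}
By the Cauchy--Schwarz inequality, $X>0$ with probability $1-O(q^{-\delta/4})$.

The points $s_i$ are distinct with probability at least $1-m^2/q$. Conditioned on this event, they form a uniformly random set $S$ of $m$ points. So, with probability $1-O(q^{-\delta/4})\ge1-q^{-c}$, some $n_{T_a}$ is positive on all of $S$. Theorem \ref{Main} now follows from \eqref{goal}. \qed

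\section{Failure of expansion and of list recovery}\label{Apps}

\subsection{Compressed sets of a prescribed size}

\begin{lemma}\label{Pad}
Let $K\ge2$ be an integer and let $|S|>d$. Suppose that $B_0\subseteq V$ is $4K$-compressed on $S$, and that $|B_0|\le q/(2K)$. Then, for every integer $\ell$ with $|B_0|\le\ell\le q$, the code $\RS_d(S)$ is neither an $\ell$-expander nor $(\ell,K\ell)$ list recoverable.
\end{lemma}

\begin{proof}
Let $L$ be an integer with $|B_0|\le L\le2Kq$. If $B'\subseteq V$ has fewer than $L$ elements, then $|B'-B_0|<L|B_0|\le|V|$. So some translate of $B_0$ is disjoint from $B'$. We can therefore choose $\lceil L/|B_0|\rceil\le2L/|B_0|$ disjoint translates of $B_0$. Let $B$ consist of $L$ elements of their union. For all $s\in S$,
$$|B(s)|\le\frac{2L}{|B_0|}\cdot\frac{|B_0|}{4K}=\frac L{2K}.$$
For $L=\ell$, the set $B$ does not expand. For $L=K\ell+1$, we get $|B(s)|\le\ell$ for all $s\in S$, while $|B|>K\ell$.
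\end{proof}

\subsection{Proof of Corollary \ref{False}}
Let $c$ be the constant that Theorem \ref{Main} attaches to $4K$.

In case (1) we may decrease $\gamma$, so assume that $\gamma\le1/(2K)$. The hypotheses of the theorem hold for large $k$, and Lemma \ref{Pad} applies to the set it provides. Since $k\to\infty$, this case includes $m=O_d(\log q)$, which refutes Conjecture \ref{Conj}.

In case (2) take $\epsilon=\min\{c,\ c/(A\log p)\}$ and $\gamma=q^{-\epsilon}$. Then $\gamma\le1/(2K)$ for large $k$, and
$$\frac{c\,k\log q}{\log(1/\gamma)}=\frac{ck}{\epsilon}\ge A\log q\ge m.$$
Theorem \ref{Main} and Lemma \ref{Pad} again give the conclusion. \qed

\section{Arbitrary evaluation sets: Proof of Proposition \ref{Every}}

Fix an integer $j\ge1$ with $p^j\ge\max(K,1/\gamma)$, and let $R=\lfloor k/j\rfloor$. Put $m_r=\lfloor k/((r+1)j)\rfloor$. Then
$$\sum_{r=2}^Rm_r\ge\frac kj(\log R-3)\ge\frac{k\log k}{2j}$$
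for large $k$. Take $c=1/(2j)$. We can then write $S=S_2\cup\dots\cup S_R$ with $|S_r|\le m_r$.

We construct subspaces $B_R\subset B_{R-1}\subset\dots\subset B_1$ of $V$, with $\dim B_r=k-rj$, such that
\begin{equation}\label{batch}
\dim(B_{r-1}\cap V_s)\ge j\quad\text{for all } s\in S_r,\quad 2\le r\le R.
\end{equation}
Choose $B_R$ arbitrarily. We pass from $B_r$ to $B_{r-1}$ by adding $j$ vectors, one at a time. Let $B$ be the current subspace, so that $k-rj\le\dim B<k$. Let $I$ be the set of $s\in S_r$ with $\dim(B\cap V_s)<j$. For $s\in I$, the space $B+V_s$ has codimension at most $(r+1)j$ in $V$. Hence
$$\dim\bigcap_{s\in I}(B+V_s)\ge2k-m_r(r+1)j\ge k>\dim B,$$
where an empty intersection is $V$. Add to $B$ a vector of this intersection that is not in $B$. For $s\in I$ the space $B+V_s$ does not change, so $\dim(B\cap V_s)$ increases by one. After $j$ such steps, \eqref{batch} holds.

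The subspace $B_1$ has $q/p^j\le\gamma q$ elements, and $|B_1(s)|\le|B_1|/p^j\le|B_1|/K$ for all $s\in S$. \qed

\medskip
For fixed $p$, the quantity $k\log k$ has order $\log q\log\log q$. By Lemma \ref{Pad}, a Reed--Solomon code in fixed characteristic that is an $\Omega(q)$-expander must therefore have length $\Omega(\log q\log\log q)$, whatever its evaluation points.

\section{Expansion of progressions: Proof of Proposition \ref{Upper}}

Fix a nonempty set $B\subseteq\cP_d$ with $|B|\le\gamma q$, and put $Y(s)=1-|B(s)|/|B|$. The difference $|B|-|B(s)|$ is at most the number of unordered pairs in $B$ that agree at $s$. Two distinct elements of $\cP_d$ agree at no more than $d$ points. So $\E_sY(s)\le d\gamma/2$, and $Y(s)>1/4$ for at most a fraction $2d\gamma$ of the points of $\F_q$.

If $B$ does not expand, then the mean of $Y$ on $S$ exceeds $1/2$. Since $Y\le1$, we then have $Y>1/4$ at more than $m/4$ points of $S$. A union bound over the positions of these points shows that this has probability at most
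$$2^m(2d\gamma)^{m/4}=(32d\gamma)^{m/4}\le\gamma^{m/8}\le q^{-(d+3)(k+2)}.$$
The number of progressions of rank at most $k+1$ in $\cP_d$ is at most
$$q^{(d+1)(k+2)}p^{k+1}\le q^{(d+2)(k+2)}.$$
A second union bound completes the proof. \qed

\end{document}
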